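\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\conv}{conv}
\newtheorem{observation}{Observation}

\begin{document}

\title{A Simple Algorithm for the Planar Two-Center Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The planar two-center problem asks for the least radius at which two congruent disks can cover a given set of $n$ points. Wang [SoCG 2020] solved it in $O(n\log^2 n)$ deterministic time. Building on his work, Cho, Oh, Wang, and Xue [SoCG 2024] reached the optimal bound of $O(n\log n)$. Both algorithms depend on parametric search and on dynamic circular hulls. We give a short proof of Wang's theorem that needs neither. Our only subroutines are sorting, smallest enclosing disks, and farthest-point Voronoi diagrams. When two of its steps are implemented by known linear-time methods, the same algorithm runs in $O(n\log n)$ time.
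\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ points in the plane. In the {\em two-center problem}, we must compute the least radius $r^*$ such that two disks of radius $r^*$ together cover $S$, along with two such disks.

A single smallest disk can be found in linear time~\cite{Megiddo}, but two disks have proved much harder. Hershberger and Suri~\cite{HS} showed how to test a given radius in $O(n^2\log n)$ time, and Agarwal and Sharir~\cite{AS} computed $r^*$ in $O(n^2\log^3 n)$ time. The first near-linear bound, $O(n\log^9 n)$, is due to Sharir~\cite{Sharir}. Eppstein~\cite{Eppstein} lowered it to $O(n\log^2 n)$ in expectation and proved an $\Omega(n\log n)$ lower bound. Chan~\cite{Chan} obtained $O(n\log^2 n\log^2\log n)$ deterministically. Wang~\cite{Wang} then achieved $O(n\log^2 n)$ deterministic time, as well as $O(n\log n\log\log n)$ time when the optimal centers are close or $S$ is in convex position. Choi and Ahn~\cite{CA} improved these two special cases to $O(n\log n)$, and Cho, Oh, Wang, and Xue~\cite{COWX} extended that bound to all inputs.

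Each of the recent results rests on its predecessors. Wang develops a dynamic structure for circular hulls, a logarithmic-time common tangent algorithm, and a parallel decision algorithm for Cole's parametric search~\cite{Cole}. When the centers are far apart, he invokes Eppstein's algorithm. Choi and Ahn use Wang's tools, and Cho et al.\ use the algorithm of Choi and Ahn, Wang's hull structure, and Eppstein's parametric search.

We prove the $O(n\log^2 n)$ deterministic bound directly (Corollary~\ref{cor:main}). The proof invokes no earlier result on two centers or circular hulls, and it assumes no general position. A short addendum gives $O(n\log n)$ time, which also covers both of Wang's special cases. The bounds themselves are known; the contribution is the simpler algorithm and proof.

\subsection{Our Techniques}

Let $o$ be the center of the smallest disk enclosing $S$. We distinguish two cases, according to whether both optimal disks can be moved to contain $o$.

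If they can, we are in the {\em anchored case}. Following Sharir~\cite{Sharir} and Chan~\cite{Chan}, we sort $S$ around $o$ and search a monotone matrix whose entries are partitions of $S$. We use the familiar method of solving the middle row and recursing on two submatrices. All partitions in a submatrix agree on most points, and we replace these points by the vertices of their circular hulls. Hulls of such common points also appear in~\cite{CA,Wang}, where they are represented implicitly by search trees. Our main observation is that they can simply be written down: at the best radius found so far, the hulls on one level of the recursion have only $O(n)$ vertices in total (Lemma~\ref{lem:count}).

Otherwise we are in the {\em rigid case}, where one of the disks can be chosen greedily. The idea of this dichotomy comes from Cho et al.~\cite{COWX}. They try a grid of anchors and the midpoint of a farthest pair, and otherwise run a two-stage greedy procedure in constantly many directions. With the single anchor $o$, the greedy disk has a direct description, and a few inner products prove it correct (Lemma~\ref{lem:rigid}). Three ordinary binary searches then find an optimal solution.

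\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and defines the two cases, which are solved in Sections~\ref{sec:anchored} and~\ref{sec:rigid}. Section~\ref{sec:fast}, which the main result does not need, removes a logarithmic factor. Section~\ref{sec:count} proves Lemma~\ref{lem:count}.

\section{Preliminaries}
\label{sec:pre}

We work in the real RAM model and treat points as vectors. Disks are closed, and $\partial D$ is the boundary of a disk $D$. We write $P+p$ for $P\cup\{p\}$. Let $\tau(P)$ be the least radius of a disk covering $P$, with $\tau(\emptyset)=0$. The {\em cost} of a partition $\{P,S\setminus P\}$ is $\max\{\tau(P),\tau(S\setminus P)\}$, and we seek a partition of the minimum cost $r^*$. We use two classical deterministic algorithms for a set of $m$ points.

\begin{itemize}
\item The smallest enclosing disk is unique and can be computed in $O(m)$ time~\cite{Megiddo}, together with a {\em basis}. A basis consists of at most three input points on the boundary whose convex hull contains the center. It has the same smallest enclosing disk as the whole set.
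\item The farthest-point Voronoi diagram can be computed in $O(m\log m)$ time~\cite{SH}. It has size $O(m)$ and partitions the plane into relatively open convex {\em faces} (cells, edges, and vertices). On each face the set of farthest input points is constant. This set has one point for a cell and two for an edge.
\end{itemize}

\begin{observation}\label{obs:arc}
Let $D\neq D'$ be disks of radii $r\geq r'$, with $r>0$. If $\partial D\cap D'$ is nonempty, then it is an arc (possibly a point) shorter than a semicircle, and it meets $\partial D'$ exactly at its endpoints.
\end{observation}
\begin{proof}
Put the center of $D$ at the origin, and let $c$ be the center of $D'$. A point $z\in\partial D$ is in $D'$ if and only if $2z\cdot c\geq |c|^2+r^2-r'^2$, with equality exactly on $\partial D'$. The right side is positive. \qed
\end{proof}

\subsection{The Two Cases}

Let $r_0=\tau(S)$, and take the center $o$ of the smallest disk enclosing $S$ as the origin. Assume that $r^*<r_0$, since otherwise every partition is optimal. Let $D_1^*$ and $D_2^*$ be disks of radius $r^*$ that together cover $S$.

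Neither disk contains the whole basis of $S$. So one of them, say $D_1^*$, contains all basis points but one, and the remaining point $u_2$ lies in $D_2^*$. By Observation~\ref{obs:arc}, $D_1^*$ meets the enclosing circle in an arc shorter than a semicircle. Since $o$ is in the convex hull of the basis, the point $u_1=-u_2$ is a nonnegative combination of the basis points on this arc. Hence $u_1$ lies on the arc, and we may add it to $S$ without changing $r^*$. From now on,
\[
u_1\in S_1:=S\cap D_1^*,\qquad u_2=-u_1\in S_2:=S\cap D_2^*,\qquad |p|\leq |u_1|=r_0\ \text{ for all } p\in S.
\]
We are in the {\em anchored case} if $\tau(S_1+o)\leq r^*$ and $\tau(S_2+o)\leq r^*$. Otherwise we are in the {\em rigid case}, and after exchanging the indices if necessary, $\tau(S_1+o)>r^*$.

There are at most six choices for $(u_1,u_2)$. For each we run the algorithms for both cases, and we return the cheapest partition produced. A run based on a wrong guess obeys the same time bound, and it is abandoned if one of its steps cannot be carried out.

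\subsection{Circular Hulls}

For a finite set $C$ with $\tau(C)<r$, define
\[
V_r(C)=\{p\in C:\ p\in\partial D \text{ for some disk } D\supseteq C \text{ of radius less than } r\}.
\]
These are the vertices of the circular hull~\cite{EKS,HS} of $C$ for a radius slightly below $r$, but we will use only the definition above. A point $p$ is in $V_r(C)$ exactly when its closed farthest-point Voronoi cell contains a point at distance less than $r$ from $p$. Thus $V_r(C)$ can be read off the diagram in linear time.

\begin{observation}\label{obs:prune}
If $\tau(C)<r$, then every disk of radius less than $r$ that covers $V_r(C)$ also covers $C$. Consequently, for any finite set $T$:
\begin{enumerate}
\item $\tau(V_r(C)\cup T)=\tau(C\cup T)$ if either value is less than $r$;
\item $V_{r'}(V_r(C)\cup T)=V_{r'}(C\cup T)$ if $\tau(C\cup T)<r'\leq r$.
\end{enumerate}
\end{observation}
\begin{proof}
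Suppose that such a disk, with center $c$, does not cover $C$. Let $f(z)=\max_{p\in C}|z-p|$. Whenever $f(z)<r$, the points of $C$ farthest from $z$ are in $V_r(C)$. Therefore $f(c)\geq r$. Let $c_0$ be the center of the smallest disk enclosing $C$, and let $\rho<r$ be the larger of the radii of the two disks. The segment $\overline{c_0c}$ contains a point $z$ with $\rho<f(z)<r$. A point of $C$ farthest from $z$ is in $V_r(C)$, so it is within distance $\rho$ of both $c_0$ and $c$, and hence of $z$. This is a contradiction.

Thus the same disks of radius less than $r$ cover $V_r(C)\cup T$ and $C\cup T$, which gives (1). Any point of $C$ on the boundary of such a disk is in $V_r(C)$, which gives (2). \qed
\end{proof}

\section{The Anchored Case}
\label{sec:anchored}

Rotate the plane so that $u_2$ is on the positive $x$-axis. Let $p_1,\ldots,p_{n_1}$ be the points of $S$ strictly above the axis, sorted by polar angle in $(0,\pi)$. Let $q_1,\ldots,q_{n_2}$ be the other points, sorted by polar angle in $[\pi,2\pi]$. Ties are broken arbitrarily, and $o$, if it is in $S$, may go anywhere in the second list. As in~\cite{Chan,Wang}, for $0\leq i\leq n_1$ and $0\leq j\leq n_2$ let
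\[
L_{ij}=\{p_{i+1},\ldots,p_{n_1},q_1,\ldots,q_j\},\quad R_{ij}=S\setminus L_{ij},\quad A[i,j]=\tau(L_{ij}),\quad B[i,j]=\tau(R_{ij}).
\]
The matrix $A$ is nonincreasing in $i$ and nondecreasing in $j$, and the reverse holds for $B$. The cost of the {\em entry} $(i,j)$ is $\max\{A[i,j],B[i,j]\}$. The next lemma goes back to~\cite{Sharir}.

\begin{lemma}\label{lem:matrix}
In the anchored case, some entry has cost $r^*$.
\end{lemma}
\begin{proof}
For $k=1,2$, let $D_k$ be a disk of radius $r^*$ covering $S_k+o$, and let $c_k$ be its center. Since $|u_1-u_2|>2r^*$, we have $u_1\in D_1\setminus D_2$ and $u_2\in D_2\setminus D_1$. Let $p\in D_1\setminus D_2$ and $q\in D_2\setminus D_1$ lie in the same closed half-plane bounded by the $x$-axis. We claim that $\angle u_2oq<\angle u_2op$.

The affine function $h(z)=|z-c_1|^2-|z-c_2|^2$ is negative on $D_1\setminus D_2$ and positive on $D_2\setminus D_1$. The claim is symmetric in the two disks, so assume that $h(o)\leq 0$. Then $o\notin\overline{u_2q}$, and so $\angle u_2oq<\pi$. If the claim fails, then $p=su_2+tq$ with $s,t\geq 0$. If $s+t\leq 1$, then $p\in D_2$ by convexity. If $s+t>1$, then $h(p)=s\,h(u_2)+t\,h(q)+(1-s-t)h(o)>0$. Both are impossible.

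By the claim, each list can be cut so that $L_{ij}$ has no point of $D_2\setminus D_1$ and $R_{ij}$ has no point of $D_1\setminus D_2$. Then $L_{ij}\subseteq D_1$ and $R_{ij}\subseteq D_2$. \qed
\end{proof}

It remains to find the cheapest entry. The running time will depend on the following lemma, which is proved in Section~\ref{sec:count}.

\begin{lemma}\label{lem:count}
Consider two sequences of points, with $n$ distinct points in all, that are strictly separated from each other by a line. Let each of $C_1,\ldots,C_m$ be the union of a prefix of the first sequence and a prefix of the second. If $\tau(C_k)<r$ for all $k$ and $\tau(C_k\cup C_l)\geq r$ for all $k\neq l$, then $\sum_k|V_r(C_k)|\leq 4n+5m$.
\end{lemma}

A {\em box} is a nonempty set of entries $[i_1,i_2]\times[j_1,j_2]$. Its {\em left core} is $L_{i_2j_1}$ and its {\em right core} is $R_{i_1j_2}$. For every entry $(i,j)$ of the box, these are contained in $L_{ij}$ and $R_{ij}$, respectively. The remaining points, $p_{i_1+1},\ldots,p_{i_2}$ and $q_{j_1+1},\ldots,q_{j_2}$, are the {\em free points} of the box.

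The algorithm proceeds in rounds. It keeps the cheapest entry found so far, its cost $r$, and a family of boxes with the following invariants.
\begin{enumerate}
\item[(I1)] Every entry of cost less than $r$ is in a box. No two boxes share a row or a column.
\item[(I2)] If $C$ and $C'$ are the left cores of two different boxes, then $\tau(C\cup C')\geq r$. The same holds for right cores.
\item[(I3)] Every core $C$ satisfies $\tau(C)<r$, and $V_r(C)$ is stored with its box.
\end{enumerate}
We start with the entry $(0,n_2)$, of cost $r=r_0$, and with the whole matrix as the only box. Both of its cores are empty. Each round has three steps.

\paragraph{Step 1: Solve the middle rows.}
Consider a box $[i_1,i_2]\times[j_1,j_2]$, and let $i=\lfloor(i_1+i_2)/2\rfloor$. For $j\in[j_1,j_2]$, define $a(j)$ and $b(j)$ like $A[i,j]$ and $B[i,j]$, but with each core $C$ replaced by $V_r(C)$. Set $a(j_2+1)=b(j_1-1)=\infty$. We compute
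\[
\rho=\min_{j_1\leq j\leq j_2}\max\{a(j),b(j)\},
\]
an index attaining it, and a {\em split index}, that is, an index $j\in[j_1,j_2+1]$ with $a(j)\geq\rho$ and $b(j-1)\geq\rho$.

Since $a$ is nondecreasing and $b$ is nonincreasing, binary search finds the first $j$ with $a(j)\geq b(j)$; we take $j=j_2+1$ if there is none. Then $\rho=\min\{a(j),b(j-1)\}$. So $j$ is a split index, and $\rho$ is attained at $j$ or $j-1$.

If $\rho<r$, then $\rho$ is the true cost of the entry attaining it, by Observation~\ref{obs:prune}(1). After treating all boxes, we update the cheapest entry and let $r'$ be its cost. Thus $r'\leq r$, and $r'\leq\rho$ for every box.

\paragraph{Step 2: Split.}
We replace each box, with middle row $i$ and split index $j$, by its {\em children}
\[
[i_1,i-1]\times[j_1,j-1]\qquad\text{and}\qquad[i+1,i_2]\times[j,j_2],
\]
omitting any that is empty.

\paragraph{Step 3: Prune.}
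Each core of a child has the form $C\cup T$, where $C$ is the corresponding core of the parent and $T$ consists of free points of the parent. If $\tau(V_r(C)\cup T)\geq r'$ for either core, we discard the child. Otherwise we store $V_{r'}(V_r(C)\cup T)$ for each core. Finally, we set $r\leftarrow r'$.

\begin{lemma}
A round preserves the invariants and takes $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Consider an entry $(i',j')$ removed in Step~2. If $i'\leq i$ and $j'\geq j$, then $A[i',j']\geq A[i,j]\geq a(j)\geq r'$. Otherwise $i'\geq i$ and $j'<j$, and then $B[i',j']\geq B[i,j-1]\geq b(j-1)\geq r'$. An entry removed in Step~3 also has cost at least $r'$, because of one of its cores. The two children share no row or column. This proves (I1).

Cores only grow and $r'\leq r$, so (I2) holds for children of different boxes. The two children of one box have left cores $L_{i-1,j_1}$ and $L_{i_2,j}$, whose union contains $L_{ij}$. Their right cores are $R_{i_1,j-1}$ and $R_{i+1,j_2}$, whose union contains $R_{i,j-1}$. As $A[i,j]\geq r'$ and $B[i,j-1]\geq r'$, (I2) follows. Observation~\ref{obs:prune} gives (I3).

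Let the {\em size} of a box be one plus the number of its free and stored points. By (I1), there are $O(n)$ boxes and $O(n)$ free points in total. A horizontal line just above the $x$-axis strictly separates the two lists. By (I2) and (I3), Lemma~\ref{lem:count} applies to the left cores, with the first list reversed, and to the right cores, with the second list reversed. Hence the sizes sum to $O(n)$. A box of size $N$ needs $O(\log n)$ smallest enclosing disks and at most four Voronoi diagrams, each on at most $N$ points. This takes $O(N\log n)$ time. \qed
\end{proof}

A child has at most half as many rows as its parent, so no box remains after $O(\log n)$ rounds. By (I1), we then hold the cheapest entry. Together with Lemma~\ref{lem:matrix}, this proves the following.

\begin{theorem}\label{thm:anchored}
The anchored case can be solved in $O(n\log^2 n)$ time.
\end{theorem}

\section{The Rigid Case}
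\label{sec:rigid}

Let $P$ be a nonempty set with $\tau(P)\leq r$. Among the disks of radius $r$ covering $P$, let $F_r(P)$ be the one whose center is nearest to $o$. It is unique because the possible centers form a compact convex set.

\begin{observation}\label{obs:nearest}
A disk $D\supseteq P$ with radius $r$ and center $c$ equals $F_r(P)$ if and only if $c\in\conv((P\cap\partial D)+o)$.
\end{observation}
\begin{proof}
Let $K=(P\cap\partial D)+o$. If $c\notin\conv K$, then moving $c$ slightly toward the nearest point of $\conv K$ brings it closer to every point of $K$, so $D\neq F_r(P)$. If $c\in\conv K$, then for any $c'\neq c$, some point of $K$ is strictly farther from $c'$ than from $c$. If $c'$ is also a possible center, that point must be $o$. \qed
\end{proof}

Let $X_r=\{p\in S:|p-u_2|>2r\}$. These are the points that cannot share a disk of radius $r$ with $u_2$. The set $X_r$ shrinks as $r$ grows, it contains $u_1$ for $r<r_0$, and it is contained in $S_1$ for $r\geq r^*$. The next lemma says that only points of $X_r$ can keep a disk containing $u_1$ away from $o$.

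\begin{lemma}\label{lem:rigid}
Suppose that $u_1\in P\subseteq P'\subseteq S$, $\tau(P')\leq r$, and $P'\cap X_r\subseteq P$. If at least one of $F_r(P)$ and $F_r(P')$ does not contain $o$, then $F_r(P)=F_r(P')$.
\end{lemma}
\begin{proof}
Let $c$ be the center of $F=F_r(P')$. It is at least as far from $o$ as the center of $F_r(P)$, so $|c|>r$. By Observation~\ref{obs:nearest}, $c$ lies in a possibly degenerate triangle $oab$ with $a,b\in P'\cap\partial F$. Write $c=sa+tb$ with $s,t\geq 0$ and $s+t\leq 1$, so that
\[
(1-s-t)\,c=s(a-c)+t(b-c).
\]
Take the inner product with $w=(a-c)+(b-c)$. Since $|a-c|=|b-c|$, we obtain $(1-s-t)\,c\cdot w=(s+t)|w|^2/2$. This gives $c\cdot w\geq 0$ if $s+t<1$, and $w=0$ if $s+t=1$. In both cases,
\[
(a+b)\cdot c\geq 2|c|^2.
\]
Next, $|u_1|\geq|b|$ and $|u_1-c|\leq r=|b-c|$ imply that $u_1\cdot c\geq b\cdot c$. Therefore $(a+u_1)\cdot c\geq 2|c|^2$, and
\[
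|a-u_2|=|a+u_1|\geq 2|c|>2r.
\]
Thus $a\in X_r$, and by symmetry $b\in X_r$. So $a,b\in P$, and Observation~\ref{obs:nearest} gives $F=F_r(P)$. \qed
\end{proof}

In the rigid case, $o\notin F_{r^*}(S_1)$. By Lemma~\ref{lem:rigid}, the disk $F^*:=F_{r^*}(X_{r^*})$ equals $F_{r^*}(S_1)$. Hence $o\notin F^*$ and $S\setminus F^*\subseteq D_2^*$, and {\em the partition $\{S\cap F^*,S\setminus F^*\}$ is optimal}. To find it, we must know how $F_r(P)$ varies with $r$.

\begin{lemma}\label{lem:path}
Let $u_1\in P\subseteq S$. From the farthest-point Voronoi diagram of $P$, we can compute in $O(n)$ time a family of $O(n)$ intervals covering $[\tau(P),r_0)$. Each interval comes with a set $K\subseteq P$ such that $F_r(P)=F_r(K)$ throughout the interval, and $|K|\leq 2$ unless the interval is a single value. Within the same time we can compute $F_r(P)$ for a given $r\in[\tau(P),r_0)$.
\end{lemma}
\begin{proof}
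Let $f(c)=\max_{p\in P}|c-p|$. For each face $\phi$ with set of farthest points $K$, compute $\sigma_\phi=\phi\cap\conv(K+o)$. Each $\sigma_\phi$ is empty, a point, or a segment, and all of them can be found in $O(n)$ time. Our intervals are the sets $f(\sigma_\phi)$. If $c\in\sigma_\phi$ and $r=f(c)$, then by Observation~\ref{obs:nearest} the disk with center $c$ and radius $r$ is both $F_r(P)$ and $F_r(K)$.

Conversely, let $r\in[\tau(P),r_0)$, and let $c$ be the center of $F_r(P)$. Since $|u_1|>r$, we have $c\neq o$. Observation~\ref{obs:nearest} then shows that $f(c)=r$ and that $c\in\sigma_\phi$ for the face $\phi$ containing $c$. So some interval contains $r$, and we find $c$ by solving $f(c)=r$ on the corresponding $\sigma_\phi$. \qed
\end{proof}

\subsection{The Decision Problem}

\begin{lemma}\label{lem:decide}
In the rigid case, given $r$, we can decide whether $r^*\leq r$ in $O(n\log n)$ time.
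\end{lemma}
\begin{proof}
If $r\geq r_0$, the answer is yes. If $\tau(X_r)>r$, the answer is no. Otherwise we compute $F=F_r(X_r)$ by Lemma~\ref{lem:path}, and answer yes if and only if
\[
o\in F\qquad\text{or}\qquad\tau(S\setminus F)\leq r.
\]
Suppose that $r\geq r^*$ and $o\notin F$. Then $F=F_r(S_1)$ by Lemma~\ref{lem:rigid}, so $S\setminus F\subseteq D_2^*$ and we answer yes.

Suppose that $r<r^*$. Then $\tau(S\setminus F)>r$ by the optimality of $r^*$. Moreover, $F$ covers $X_{r^*}\subseteq X_r$, so its center is at least as far from $o$ as that of $F^*$. Thus $o\notin F$, and we answer no. \qed
\end{proof}

\subsection{The Optimization Problem}

\begin{theorem}\label{thm:rigid}
The rigid case can be solved in $O(n\log^2 n)$ time.
\end{theorem}
\begin{proof}
To {\em search} a list of $O(n)$ numbers, we sort it and use $O(\log n)$ calls to Lemma~\ref{lem:decide} to find its smallest member $r\geq r^*$. If this member exists and is less than $r_0$, we output the partition of $S$ into the points inside and outside $F_r(X_r)$. This partition is optimal if $r=r^*$. We may therefore continue on the assumption that $r^*$ is not in the list, in which case we know whether each member is smaller or larger than $r^*$. We perform three searches.

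\begin{enumerate}
\item Search the values $|p-u_2|/2$ for $p\in S$. This determines $X_{r^*}$.
\item Apply Lemma~\ref{lem:path} to $X_{r^*}$ and search the endpoints of the intervals. This identifies an interval with $r^*$ in its interior, and hence a set $K\subseteq X_{r^*}$ with $|K|\leq 2$ and $F_{r^*}(K)=F^*$. Let $P=K+u_1$. Since $u_1\in F^*$, we also have $F_{r^*}(P)=F^*$.
\item Search the values $\tau(P+p)$ for $p\in S$, each of which takes constant time to compute. This determines $Y=\{p\in S:\tau(P+p)\leq r^*\}$. Output $\{Y,S\setminus Y\}$.
\end{enumerate}

It remains to show that $Y=S\cap F^*$. Since $F^*$ covers $P$, we have $S\cap F^*\subseteq Y$. Conversely, let $p\in Y$. If $p\in X_{r^*}$, then $p\in F^*$ by definition. Otherwise Lemma~\ref{lem:rigid} gives $F_{r^*}(P+p)=F_{r^*}(P)=F^*$, and again $p\in F^*$. \qed
\end{proof}

Theorems~\ref{thm:anchored} and~\ref{thm:rigid} cover both cases of Section~\ref{sec:pre}, and we obtain the main result of~\cite{Wang}.

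\begin{corollary}\label{cor:main}
Given $n$ points in the plane, two congruent disks of minimum radius that cover them can be computed deterministically in $O(n\log^2 n)$ time.
\end{corollary}

\section{A Faster Implementation and the Convex Position Case}
\label{sec:fast}

The second logarithmic factor has only two sources: the Voronoi diagrams, and the binary search in Step~1 of Section~\ref{sec:anchored}. Known methods remove both.

\paragraph{Voronoi diagrams.}
Sort $S$ lexicographically once. Every set whose diagram we need can then be obtained in sorted order by filtering and merging sorted lists, provided that each box keeps its free and stored points in this order too. Graham's scan gives the convex hull in linear time. The farthest-point diagram depends only on the hull vertices, and for a convex polygon it can be built in linear time~\cite{AGSS}. Lemma~\ref{lem:decide} now takes $O(n)$ time, so the rigid case takes $O(n\log n)$ time. Step~3 of the anchored case takes $O(n)$ time per round.

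\paragraph{The middle row.}
Let $w$ map the subsets of a finite set $H$ to a linearly ordered set. An element $h$ {\em violates} $G\subseteq H$ if $w(G+h)>w(G)$. The pair $(H,w)$ is an {\em LP-type problem} if $G'\subseteq G$ implies $w(G')\leq w(G)$, and if $G'$ and $G$ have the same violators whenever equality holds. Its dimension is at most $d$ if every $G$ has a subset of at most $d$ elements with the same value. For constant $d$, Chazelle and Matou\v{s}ek~\cite{CM} find such a subset of $H$ in $O(|H|)$ deterministic time, under two assumptions:
\begin{enumerate}
\item[(i)] $w$ can be evaluated on sets of constant size in constant time;
\item[(ii)] the sets of violators belong to a set system whose traces on any $k$ elements can be listed in $k^{O(1)}$ time.
\end{enumerate}
The system in (ii) serves only to compute $\varepsilon$-nets, so it may contain other sets as well.

\begin{lemma}
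Step~1 can be performed on a box of size $N$ in $O(N)$ time.
\end{lemma}
\begin{proof}
Let $H$ consist of the free and stored points of the box, and assume that $H\neq\emptyset$. For $G\subseteq H$, define $a_G$ and $b_G$ like $a$ and $b$, using only the points of $G$. In this proof, the empty set is enclosed by an empty disk of radius $-\infty$. Let $w(G)$ be the lexicographic minimum of
\[
\bigl(\max\{a_G(j),b_G(j)\},\ j,\ a_G(j),\ b_G(j)\bigr)\qquad\text{over } j\in[j_1,j_2].
\]
The {\em solution} of $G$ is the minimizing index $j^*$ together with its two smallest enclosing disks. The function $w$ is monotone, and a point violates $G$ exactly when it lies outside the disk to which $j^*$ assigns it. Nested sets of equal value have the same solution, because smallest enclosing disks are unique. Hence $(H,w)$ is an LP-type problem.

To bound the dimension, let $\rho$ be the first coordinate of $w(G)$, and let $j$ be a split index for $a_G$ and $b_G$. Keep only the bases of the disks that define
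\[
a_G(j),\quad b_G(j-1),\quad b_G(j^*-1),\quad a_G(j^*),\quad b_G(j^*),
\]
skipping indices outside $[j_1,j_2]$. The first two bases force the maximum to be at least $\rho$ at every index. The third forces it to exceed $\rho$ at every index below $j^*$. The last two reproduce the tuple at $j^*$. So the dimension is at most $15$.

The functions $a_G$ and $b_G$ change only at indices $j$ with $q_j\in G$, which gives (i). A set of violators is described by one index and two disks, which gives (ii). We thus obtain, in $O(N)$ time, a set $G$ of at most $15$ points with $w(G)=w(H)$. It yields $\rho$ and an index attaining it. Since $a\geq a_G$ and $b\geq b_G$, a split index for $G$ is also one for $H$. \qed
\end{proof}

Each round of the anchored case now takes $O(n)$ time, and we recover the bound of Cho et al.~\cite{COWX}.

\begin{theorem}
The planar two-center problem, and in particular its convex position case, has a deterministic $O(n\log n)$ time algorithm.
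\end{theorem}

\section{Counting the Vertices of Circular Hulls}
\label{sec:count}

We finish with the proof of Lemma~\ref{lem:count}. It uses two familiar properties of circular hulls~\cite{HS,Wang}: inserting a point creates at most two arcs, and two hulls separated by a line have at most two common tangents. We prove both in the form we need.

For every $k$ and every $p\in V_r(C_k)$, fix a disk of radius less than $r$ that covers $C_k$ and has $p$ on its boundary. Choose $\rho\in(0,r)$ larger than all of these radii. By avoiding finitely many values, we may assume that no circle of radius $\rho$ passes through three of the points and that no two points are at distance $2\rho$. A {\em supporting disk} of a set $C$ is a disk of radius $\rho$ that covers $C$ and has two points of $C$ on its boundary. We call these two points its {\em contacts}.

\begin{observation}\label{obs:contacts}
A point $p$ of a set $C$ is a contact of at most two supporting disks of $C$. If $|C_k|\geq 2$, then every $p\in V_r(C_k)$ is a contact of at least one supporting disk of $C_k$.
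\end{observation}
\begin{proof}
Assume that $|C|\geq 2$. The disks of radius $\rho$ with $p$ on the boundary have their centers on a circle around $p$. By Observation~\ref{obs:arc}, the centers of those containing another point $q$ form a possibly empty arc shorter than a semicircle, and $q$ is on the boundary exactly at the endpoints of this arc. The intersection of these arcs over all $q\in C\setminus\{p\}$ is empty or a single arc. Its endpoints are precisely the centers of the supporting disks with contact $p$. For $C=C_k$ and $p\in V_r(C_k)$, the intersection is nonempty, because we can scale the fixed disk about $p$ up to radius $\rho$. \qed
\end{proof}

If $C_k$ has $s_k$ supporting disks, it follows that $|V_r(C_k)|\leq 2s_k+1$. We count the supporting disks in two groups.

\paragraph{Both contacts in the same sequence.}
Charge such a disk to its later contact $p$. The prefix ending at $p$ is contained in $C_k$ and includes both contacts, so the disk is also a supporting disk of that prefix. By Observation~\ref{obs:contacts}, at most two distinct disks are charged to $p$. No disk supports two of the sets $C_k$, because $\tau(C_k\cup C_l)\geq r>\rho$. Hence this group contributes at most $2n$ to $\sum_k s_k$.

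\paragraph{One contact in each sequence.}
Fix $k$. Let $\ell$ be the separating line, and let $J$ be the intersection of $\ell$ with all supporting disks of $C_k$. If such a disk $D$ has its contacts on opposite sides of $\ell$, then the minor arc of $\partial D$ between them crosses $\ell$ at a point $z$. By Observation~\ref{obs:arc}, $z$ is in the interior of every other supporting disk of $C_k$. Thus $z$ is an endpoint of the segment $J$, and different disks give different endpoints. Hence this group contributes at most $2$ to each $s_k$.

\medskip
Altogether $\sum_k s_k\leq 2n+2m$, and so $\sum_k|V_r(C_k)|\leq 4n+5m$, as Lemma~\ref{lem:count} asserts. \qed

\end{document}
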